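# Suppressing chaos in discontinuous systems of fractional order by relay control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danca and Garrappa stabilize equilibria of piecewise continuous Caputo systems by smoothing the discontinuities and cancelling every nonlinear term, with one input per equation. In this paper the discontinuous system itself is stabilized by relays which read only the signs of the output errors. For minimum-phase systems in chain form, with arbitrary real orders, every Filippov solution from a prescribed bounded set converges to the equilibrium, and the outputs reach their targets exactly in finite time. The orders between each input and its output may add up to any number smaller than two. This bound is sharp: a relay stabilizes a chain of fractional integrators if and only if its total order is smaller than two. As an example, each equilibrium of the Shimizu–Morioka system is stabilized by a single relay.

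## 1. Introduction

Models with friction or switching have discontinuous right-hand sides, and models with memory involve fractional derivatives. Systems with both features can be chaotic. Danca and Garrappa [1] studied chaos control for the piecewise continuous (PWC) vector fields

$$f(x)=g(x)+Kx+A(x)s(x),\qquad x\in\mathbb R^n, \tag{1}$$

where $g$ and the matrix $A$ are continuous, $K$ is a constant matrix, and the components $s_i(x_i)$ of $s$ are piecewise constant. The controlled problem is

$$D_*^q x=f(x)+Bu,\qquad x(0)=x_0, \tag{2}$$

with orders $q_i\in(0,1]$ and a constant input matrix $B$. Writing

$$I^\gamma w(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}w(s)\,ds,$$

we read the Caputo equation $D_*^{q_i}x_i=v_i$ as $x_i=x_i(0)+I^{q_i}v_i$.

In [1], $s$ is replaced by a sigmoid, $B$ is the identity, and an active control cancels the nonlinear terms. This needs the whole state and the exact model. The resulting error system is linear, so its fractional modes decay only algebraically. Slow convergence is not peculiar to that design: Shen and Lam [2] showed that continuous fractional systems have no finite-time stable equilibria.

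Discontinuous feedback can do better, and the relevant quantity is the total order $\rho$ between the input and the switching variable. For $\rho\le1$, finite-time reaching is the basis of fractional sliding mode control. Designs such as [3, 4] arrange this situation by building the switching variable from the state and its fractional integrals. For integer $\rho$, the plain relay is described by Anosov's theorem [5] (see also [6]): it slides for $\rho=1$, converges at best asymptotically for $\rho=2$, and is unstable for $\rho\ge3$.

Two earlier works bear most closely on the range $1<\rho<2$. Muñoz-Vázquez, Parra-Vega and Sánchez-Orta [7] obtain finite-time convergence in a loop of such an order. There the fractional integral belongs to the controller and its memory is reset at the zero crossings, which cannot be done to the memory of a plant. Boiko's phase-deficit criterion [8] points to the threshold $\rho=2$, but it rests on a harmonic-balance approximation. We know of no proof of finite-time convergence for $1<\rho<2$ with the full memory retained.

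We give such a proof, allowing measurable disturbances (Theorem 3.5). From it we derive a stabilization theorem (Theorem 4.2) which covers the whole fully actuated class of [1], as well as underactuated systems, without any smoothing. Theorem 4.4 shows that the threshold two is exact. Both Shimizu–Morioka examples of [1] have $\rho=1.9$, so they lie in the new range.

The paper is organized as follows. Section 2 defines the solutions and the class of systems. Section 3 treats the scalar relay equation. Section 4 contains the stabilization theorem and its converse, and Section 5 applies them to the Shimizu–Morioka system.

## 2. Relay control of PWC systems of fractional order

For a locally bounded Borel vector field, let $F(x)$ be its Filippov regularization [9]: the intersection, over all neighborhoods of $x$ and all null sets, of the closed convex hulls of the values taken on the neighborhood minus the null set. The map $F$ is upper semicontinuous, with nonempty compact convex values. The regularization of $\operatorname{sgn}$ is denoted by $\operatorname{Sgn}$, so that $\operatorname{Sgn}0=[-1,1]$.

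The control is switched on at a time $t_c\ge0$, and the memory of $[0,t_c]$ is kept. A *solution* is a continuous function with $x_i=x_i(0)+I^{q_i}v_i$, where $v$ is measurable and $v(t)\in F(x(t))$ almost everywhere (a.e.). Here $F$ regularizes the uncontrolled field before $t_c$ and the closed-loop field after $t_c$. Solutions are taken on their maximal intervals. Uniqueness is not assumed, and stability statements refer to all solutions.

**Lemma 2.1.** *Solutions exist for every $x_0$. A solution whose maximal interval is bounded is unbounded.*

*Proof.* The argument is standard. Let a solution be given on $[0,t_1]$, where $t_1\ge0$. Continue it approximately by taking $v$ constant on successive intervals of length $1/N$, equal to an element of $F$ at the left endpoint. On a short interval the approximations stay in a fixed ball and are uniformly Hölder continuous. Along a subsequence they converge uniformly and their selections converge weakly. By the convergence theorem for upper semicontinuous maps with closed convex values [10, Section 1.4], the limit is a solution. Finally, a bounded solution on $[0,T)$ has a bounded selection, so it extends continuously to $T$ and then beyond. ∎

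Translate the target equilibrium to the origin. We suppose that the coordinates split as $x=(\xi,z)$, where $\xi$ consists of $m$ chains $\xi^1,\dots,\xi^m$ and $z$ may be absent:

$$
\begin{aligned}
D_*^{q^j_i}\xi^j_i&=\xi^j_{i+1}\qquad(1\le i<n_j),\\
D_*^{q^j_{n_j}}\xi^j_{n_j}&=\phi_j(x)+u_j,\\
D_*^{p}z&=\psi(x).
\end{aligned}\tag{3}
$$

Here $p$ is the vector of the remaining orders. The functions $\phi_j$ and $\psi$ are components of (1) and may be discontinuous. The outputs are $y_j=\xi_1^j$, and their *relative orders* are $\rho_j=q^j_1+\dots+q^j_{n_j}$. The controller is

$$u_j=-k\operatorname{sgn}y_j\qquad(t\ge t_c),\quad k>0. \tag{4}$$

The following assumptions will be used.

**(H1)** $\rho_j<2$ for every $j$.

**(H2)** $|\phi_j(x)|\le\Phi(x):=L(|y|+|z|)(1+|\xi|)$ for a continuous nondecreasing function $L$.

**(H3)** (Minimum phase.) There is a continuous nondecreasing function $\kappa$, with $\kappa(0)=0$, such that for every continuous $\xi$ the solutions of the $z$-equation satisfy

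$$|z(t)|\le\kappa\Big(|z(0)|+\sup_{[0,t]}|y|\Big).$$

Moreover, $z(t)\to0$ whenever $\xi(t)\to0$ as $t\to\infty$.

**Example 2.2.** If $B$ is the identity, as in [1], take $n$ chains of length one and no $z$. Then (H1)–(H3) hold for every $f$ of the form (1) and all orders.

Let $w_j$ denote the component of the selection $v$ in the last equation of the $j$-th chain. If $|\phi_j|\le\Phi$ near $x(t)$, with $\Phi$ continuous, the definition of $F$ gives, a.e. after $t_c$,

$$\operatorname{dist}\big(w_j(t),-k\operatorname{Sgn}y_j(t)\big)\le\Phi(x(t)). \tag{5}$$

This is the only information about $\phi_j$ that we use.

## 3. Auxiliary notions and results

We begin with a normalized scalar problem. Let $0<\rho<2$, $T<\infty$ and $0<\theta_0\le1/4$, and suppose that

$$
\begin{aligned}
&Y=I^\rho W,\qquad |W|\le2\ \text{ a.e. on }[0,T],\\
&|W+\operatorname{sgn}Y|\le\theta_0\ \text{ a.e. on }\{t\in[1,T]:Y(t)\ne0\}.
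\end{aligned}\tag{6}
$$

Functions are extended by zero to $t<0$. All constants in this section depend only on $\rho$.

To *mollify* a function means to convolve it with a smooth probability density supported in $(0,\delta)$. If $W$ is smooth and vanishes for $t\le0$, and $V=I^\alpha W$ with $0<\alpha<1$, Marchaud's formula [11] states that

$$W(t)=c\int_0^\infty\frac{V(t)-V(t-s)}{s^{1+\alpha}}\,ds,\qquad c=\frac{\alpha}{\Gamma(1-\alpha)}. \tag{7}$$

**Notation.** In Lemmas 3.1–3.3 we assume $1<\rho<2$ and put $\alpha=\rho-1$ and $V=Y'=I^\alpha W$. Estimating the kernel of $I^\alpha$ gives

$$|V(t)-V(s)|\le H|t-s|^\alpha,\qquad H=4/\Gamma(1+\alpha). \tag{8}$$

In particular $|V(t)|\le Ht^\alpha$. For a memory length $0<r\le\infty$ define

$$Q_r(t)=\int_0^\infty\big(V(t)-V(t-s)\mathbf 1_{s<r}\big)^2s^{-\rho}\,ds,$$

$$M_r(t)=\frac1\alpha\int_0^rV(t-s)^2\,(s^{-\alpha}-r^{-\alpha})\,ds,\qquad \mathcal E_r=|Y|+\frac c2M_r,$$

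$$N_r(t)=\int_0^\infty|V(t-s)|\,(r+s)^{-\rho}\,ds,\qquad N_\infty=0.$$

These quantities are finite by (8). The energy $\mathcal E_r$ is nondecreasing in $r$, and $Q_r$ measures its dissipation. The quantity $N_r$ controls the memory left out of $\mathcal E_r$, since

$$\int_r^\infty|V(t-s)|s^{-\rho}\,ds\le4N_r(t). \tag{9}$$

**Lemma 3.1.** *There is a constant $C_0$ with the following property. Let $[t-\ell,t]\subset[1,T]$, and suppose that the interior of one of the two halves of this interval contains no zero of $Y$. Then, for every $v\in\mathbb R$,*

$$1\le C_0\int_0^\infty|V(t-s)-v|\,(\ell+s)^{-\rho}\,ds.$$

*Proof.* Fix two smooth probability densities, compactly supported in $(0,\frac12)$ and in $(\frac12,1)$. For one of them, say $\eta$, the function $\eta_\ell=\ell^{-1}\eta(\cdot/\ell)$ satisfies $|(W*\eta_\ell)(t)|\ge3/4$, by (6).

Put $\zeta=I^{1-\alpha}\eta'$. This function is bounded, and it equals $-c\int_0^1(s-\tau)^{-\rho}\eta(\tau)\,d\tau$ for $s>1$. Hence $|\zeta(s)|\le C(1+s)^{-\rho}$. Also $\int_0^\infty\zeta=\lim_{s\to\infty}I^{1-\alpha}\eta(s)=0$. The function $\zeta_\ell=\ell^{-\rho}\zeta(\cdot/\ell)$ satisfies $I^\alpha\zeta_\ell=\eta_\ell$. Therefore

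$$(W*\eta_\ell)(t)=(V*\zeta_\ell)(t)=\int_0^\infty\big(V(t-s)-v\big)\zeta_\ell(s)\,ds,$$

and the claim follows from $|\zeta_\ell(s)|\le C(\ell+s)^{-\rho}$. ∎

The next lemma is the key step: the dissipation bounds the first power of the velocity, and not merely its square. Pointwise lower bounds for nonlocal dissipation were developed, in fluid mechanics, by Constantin and Vicol [12]. Here the bound comes from the relay equation itself.

**Lemma 3.2.** *If $2\le t\le T$ and $N_r(t)\le1/(8C_0)$, then $|V(t)|\le C_1Q_r(t)$, where $C_1=8HC_0^2/\alpha$.*

*Proof.* Let $v=V(t)\ne0$, and define $\ell$ by $H\ell^\alpha=|v|/2$. Since $|v|\le Ht^\alpha$, we have $\ell\le t/2$, so $[t-\ell,t]\subset[1,T]$. By (8), $V$ has the sign of $v$ on this interval. Thus $Y$ has at most one zero there, and Lemma 3.1 applies. With (9) and the Cauchy–Schwarz inequality,

$$\frac1{C_0}\le\int_0^\infty\frac{|v-V(t-s)\mathbf 1_{s<r}|}{(\ell+s)^\rho}\,ds+4N_r(t)\le\Big(\frac{Q_r(t)}{\alpha\ell^\alpha}\Big)^{1/2}+\frac1{2C_0}.$$

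Hence $Q_r(t)\ge\alpha\ell^\alpha/(4C_0^2)=|v|/C_1$. ∎

The constants $C_0$ and $C_1$ do not depend on $\theta_0$. We now fix

$$\theta_0=\min\Big\{\frac14,\frac c{8C_1}\Big\},\qquad \varepsilon=\min\Big\{\frac1{8C_0},\frac1{32C_1}\Big\},$$

$$C_2=\frac{4C_1}c+\frac4{\alpha(1-\alpha)},\qquad\lambda=\frac{C_2}{1+C_2}<1.$$

**Lemma 3.3.** *Let $2\le t_1<t_2\le T$, and suppose that $N_r\le\varepsilon$ on $[t_1,t_2]$.*

*(a) The energy $\mathcal E_r$ is nonincreasing on $[t_1,t_2]$, and $\int_{t_1}^{t_2}|V|\le C_2\mathcal E_r(t_1)$.*

*(b) If $t_2=t_1+r$, then $\mathcal E_r(t_2)\le\lambda\mathcal E_r(t_1)$.*

*Proof.* (a) Suppose first that $W$ is smooth and vanishes for $t\le0$. Integration by parts gives

$$M_r'(t)=\int_0^r\big(V(t)^2-V(t-s)^2\big)s^{-\rho}\,ds.$$

Multiply (7) by $V(t)$. As in [13], use the identity $a(a-b)=\frac12(a-b)^2+\frac12(a^2-b^2)$, here with $a=V(t)$ and $b=V(t-s)\mathbf 1_{s<r}$. Discard the nonnegative term $\frac c2V(t)^2\int_r^\infty s^{-\rho}ds$ and apply (9). This gives

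$$WV\ge\frac c2M_r'+\frac c2Q_r-4cN_r|V|. \tag{10}$$

The time-integrated form of (10) holds for every bounded measurable $W$. Indeed, under mollification $W$ converges in $L^1$, while $V$ converges uniformly and keeps the bound (8). So dominated convergence applies to each term.

By (6), $WV\le-|Y|'+\theta_0|V|$ a.e. on $[1,T]$. This includes the set $\{Y=0\}$, on which $V=|Y|'=0$ a.e. By Lemma 3.2,

$$(\theta_0+4cN_r)|V|\le(\theta_0+4c\varepsilon)C_1Q_r\le\frac c4Q_r.$$

Integrating (10) therefore yields

$$\mathcal E_r(t_2)+\frac c4\int_{t_1}^{t_2}Q_r\le\mathcal E_r(t_1). \tag{11}$$

The same inequality holds on subintervals. Together with Lemma 3.2, this proves (a).

(b) The function $Y$ has a zero in $J=[t_1,t_2]$. Otherwise Lemma 3.1, with $\ell=r$ and $v=0$, would give $1\le C_0N_r(t_2)\le1/8$. Consequently $|Y|\le\int_J|V|\le C_1\int_JQ_r$ on $J$.

Next, $V(t-s)^2\le2(V(t)-V(t-s))^2+2V(t)^2$, and $s^{-\alpha}\le rs^{-\rho}$ for $s<r$. Hence

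$$M_r(t)\le\frac{2r}\alpha\int_0^r\frac{(V(t)-V(t-s))^2}{s^\rho}\,ds+\frac{2r^{1-\alpha}V(t)^2}{\alpha(1-\alpha)}\le\frac{2r}{\alpha(1-\alpha)}Q_r(t).$$

Using the monotonicity of $\mathcal E_r$ and then (11),

$$\mathcal E_r(t_2)\le\frac1r\int_J\mathcal E_r\le\Big(C_1+\frac c{\alpha(1-\alpha)}\Big)\int_JQ_r\le C_2\big(\mathcal E_r(t_1)-\mathcal E_r(t_2)\big).$$

Rearranging, as in the hole-filling technique [14], gives (b). ∎

We now apply this contraction with shorter and shorter memory lengths. The lengths will be summable, and the discarded memory will remain a small disturbance. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

**Proposition 3.4.** *For every $\rho\in(0,2)$ there are $\theta_0\in(0,\frac14]$ and $C$, independent of $T$, such that (6) implies $|Y|\le C$ on $[0,T]$ and $Y(t)=0$ for $C\le t\le T$.*

*Proof.* **Case $1<\rho<2$.** We may assume $T>2$. The bound $|V(t)|\le Ht^\alpha$ gives a constant $C_3$ with $\mathcal E_\infty(2)\le C_3$ and $\int_0^2|V|\le C_3$. Lemma 3.3(a) with $r=\infty$ shows that

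$$|Y|\le C_3,\qquad\int_0^T|V|\le(1+C_2)C_3. \tag{12}$$

Choose $\mu\in(0,1)$ with $\mu^\rho>\lambda$, and then $r_0$ so large that

$$C_3r_0^{-\rho}\Big(1+\frac{C_2}{\mu^\rho-\lambda}\Big)\le\varepsilon. \tag{13}$$

Put $r_j=r_0\mu^j$, $\tau_0=2$ and $\tau_{j+1}=\tau_j+r_j$. Then $\tau_j\to\tau_\infty=2+r_0/(1-\mu)$. Suppose that $T\ge\tau_\infty$. We claim that, for all $j\ge0$,

$$N_{r_j}\le\varepsilon\ \text{ on }[\tau_j,T],\qquad\mathcal E_{r_j}(\tau_j)\le C_3\lambda^j. \tag{14}$$

For $j=0$ this follows from (12), (13) and $\mathcal E_{r_0}\le\mathcal E_\infty$. Assume (14) for the indices $0,\dots,j$. Lemma 3.3(b) gives

$$\mathcal E_{r_{j+1}}(\tau_{j+1})\le\mathcal E_{r_j}(\tau_{j+1})\le C_3\lambda^{j+1},$$

and Lemma 3.3(a) gives $\int_{\tau_i}^T|V|\le C_2C_3\lambda^i$ for $i\le j$. For $t\ge\tau_{j+1}$ write

$$N_{r_{j+1}}(t)=\int_0^t|V(s)|\,(r_{j+1}+t-s)^{-\rho}\,ds.$$

The quantity $r_{j+1}+t-s$ is at least $r_0$ on $[0,\tau_0]$. It is at least $r_{i+1}$ on $[\tau_i,\tau_{i+1}]$ for $i<j$, and at least $r_{j+1}$ on $[\tau_j,t]$. Therefore

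$$N_{r_{j+1}}(t)\le C_3r_0^{-\rho}+\sum_{i=0}^jC_2C_3\lambda^ir_{i+1}^{-\rho}\le\varepsilon$$

by (13). This proves (14). For $t\ge\tau_\infty$ we conclude that $|Y(t)|\le\mathcal E_{r_j}(t)\le C_3\lambda^j$ for every $j$, so $Y(t)=0$.

**Case $0<\rho\le1$.** This familiar case follows by comparison; we include the proof for completeness. Take $\theta_0=1/4$ and $M_0=2/\Gamma(1+\rho)$, so that $|Y|\le M_0$ on $[0,1]$. Let $P(t)=M_0(1-\chi(t/L_0))$. Then $P=M_0+I^\rho\omega$ with $\omega=I^{1-\rho}P'$, where $I^0$ is the identity. Since $|\omega|\le CL_0^{-\rho}$, we can fix $L_0\ge2$ with $|\omega|\le1/2$.

The function $Z=Y-P=-M_0+I^\rho(W-\omega)$ is nonpositive on $[0,1]$. Suppose that it is positive somewhere. Mollify $W-\omega$, let $Z_\delta$ be the resulting smooth function, and let $t_\delta$ maximize $Z_\delta$ on $[0,T]$. For small $\delta$, uniform convergence gives $Z>0$ on $[t_\delta-\delta,t_\delta]$. On this interval $t>1$ and $Y>0$, so $W-\omega\le-1/4$ a.e. Thus $D_*^\rho Z_\delta(t_\delta)<0$. This is impossible at a maximum over $[0,t_\delta]$, by (7) if $\rho<1$ and trivially if $\rho=1$. Hence $Y\le P$, and by symmetry $|Y|\le P$. ∎

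We can now state the main result of this section.

**Theorem 3.5.** *For every $\rho\in(0,2)$ there are constants $\theta=\theta(\rho)\in(0,1)$ and $C_*$ with the following property. Let $k,d>0$ and $0<T\le\infty$. Let $e\in C[0,\infty)\cap C^2(0,\infty)$ satisfy*

$$t^l|e^{(l)}(t)|\le d+\theta kt^\rho\qquad(t>0,\ l=0,1,2). \tag{15}$$

*If $y=e+I^\rho w$ on $[0,T)$, with $w$ measurable and $\operatorname{dist}(w,-k\operatorname{Sgn}y)\le\theta k$ a.e., then*

$$|y|\le C_*d\ \text{ on }[0,T),\qquad y(t)=0\ \text{ for }C_*(d/k)^{1/\rho}\le t<T.$$

*Proof.* Put $t_0=(d/\theta k)^{1/\rho}$, $j=\lceil\rho\rceil$ and $e_0(t)=\chi(t/t_0)e(t)$. For $t\ge t_0/2$ the right side of (15) is at most $5\theta kt^\rho$. Leibniz's rule then gives $|e_0^{(j)}(t)|\le C\theta kt^{\rho-j}$ for all $t>0$, with $C$ independent of $\theta$. Hence $e_0=I^\rho\omega$, where

$$\omega=I^{j-\rho}e_0^{(j)},\qquad|\omega|\le C\,\Gamma(\rho-j+1)\,\theta k.$$

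Choose $\theta$ so that $(1+C\,\Gamma(\rho-j+1))\theta\le\theta_0$. The function $I^\rho(w+\omega)$ coincides with $y$ for $t\ge t_0$. Therefore

$$W(t)=k^{-1}(w+\omega)(t_0t),\qquad Y=I^\rho W$$

satisfy (6) on every compact subinterval of $[0,T/t_0)$, and $y(t_0t)=kt_0^\rho Y(t)$ for $t\ge1$. Proposition 3.4 gives both assertions for $t\ge t_0$. On $[0,t_0]$ we have directly $|y|\le2d+2kt_0^\rho/\Gamma(1+\rho)$, and $kt_0^\rho=d/\theta$. ∎

## 4. Stabilizing unstable equilibria by relays

The inner variables of a chain may peak when $k$ is large. The next lemma shows that the peak is $o(k)$. We consider one chain, drop the index $j$, and denote its length by $N$. Put $\gamma_1=0$, $\gamma_i=q_1+\dots+q_{i-1}$ and $\nu=\gamma_N/\rho<1$.

**Lemma 4.1.** *Let $\rho<2$, and suppose that $\operatorname{dist}(w,-k\operatorname{Sgn}y)\le\theta(\rho)k$ a.e. on $[t_c,T)$. Let $d>0$ be an upper bound for $|\xi(0)|$ and for $|w|$ on $[0,t_c)$.*

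*(a) If $T=\infty$, then $y$ vanishes identically after a finite time, and $\xi_i(t)=O(t^{-q_{i-1}})$ for $2\le i\le N$.*

*(b) There is $C$, depending only on the orders and on $t_c$, such that if $k\ge Cd$, then on $[0,T)$*

$$|y|\le Cd,\qquad|\xi|\le Cd^{1-\nu}k^\nu,\qquad y(t)=0\ \text{ for }t\ge t_c+C(d/k)^{1/\rho}.$$

*Proof.* Integrating along the chain gives

$$\xi_i(t)=\sum_{l\ge i}\frac{\xi_l(0)\,t^{\gamma_l-\gamma_i}}{\Gamma(1+\gamma_l-\gamma_i)}+I^{\rho-\gamma_i}w(t). \tag{16}$$

In particular $y(t_c+\cdot)=e+I^\rho[w(t_c+\cdot)]$, where

$$e(t)=\sum_l\frac{\xi_l(0)(t_c+t)^{\gamma_l}}{\Gamma(1+\gamma_l)}+\frac1{\Gamma(\rho)}\int_0^{t_c}(t+s)^{\rho-1}w(t_c-s)\,ds.$$

Since $\rho-1\le\gamma_N$, we have $t^l|e^{(l)}(t)|\le C_4d(1+t^{\gamma_N})$ for $l=0,1,2$. Since $\gamma_N<\rho$, condition (15) holds for every $k>0$ with some constant in place of $d$. If $\theta k\ge C_4d$, that constant can be taken to be $2C_4d$. By Theorem 3.5, $y$ vanishes after a time $t_c+\Delta$. In the latter case, $|y|\le Cd$ and we may take $\Delta=C_*(2C_4d/k)^{1/\rho}$.

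For $i\ge2$ the chain also gives

$$y=\sum_{l<i}\frac{\xi_l(0)t^{\gamma_l}}{\Gamma(1+\gamma_l)}+I^{\gamma_i}\xi_i.$$

Apply $I^{2-\gamma_i}$ and differentiate twice. For $t>t_c+\Delta$ we obtain

$$\xi_i(t)=\frac1{\Gamma(-\gamma_i)}\int_0^{t_c+\Delta}\frac{y(s)\,ds}{(t-s)^{1+\gamma_i}}-\sum_{l<i}\frac{\xi_l(0)\,t^{\gamma_l-\gamma_i}}{\Gamma(1+\gamma_l-\gamma_i)}, \tag{17}$$

with $1/\Gamma=0$ at the poles. This proves (a).

For (b), take $k/d\ge1$ large enough that $\Delta\le1$. For $t\le t_c+2\Delta$, formula (16) gives

$$|\xi_i|\le Cd+Ck\Delta^{\rho-\gamma_i}\le Cd\Delta^{-\gamma_i}.$$

For $t\ge t_c+2\Delta$, formula (17) gives the same bound. Finally, $d\Delta^{-\gamma_i}\le Cd(k/d)^\nu$. ∎

We call a solution *regulated* if it exists for all $t\ge0$, each output $y_j$ vanishes identically after a finite time, and $x(t)\to0$.

**Theorem 4.2.** *Consider (3) with the relays (4). Assume (H1) and (H3), and let $\theta=\min_j\theta(\rho_j)$.*

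*(i) (Semiglobal stabilization.) Assume also (H2). For all $R>0$ and $t_c\ge0$ there are $k_0$ and $C$ such that, for $k\ge k_0$, every solution with $|x|\le R$ on $[0,t_c]$ is regulated, and*

$$y_j(t)=0\qquad\text{for all }t\ge t_c+Ck^{-1/\rho_j}.$$

*(ii) (Global stabilization.) If $\sup|\phi_j|\le\theta k$ for every $j$, then every solution defined on $[0,t_c]$ is regulated.*

*(iii) (Local stabilization.) Let $t_c=0$. If $|\phi_j|\le\theta k$ near the origin for every $j$, then the origin is Lyapunov stable and all solutions starting near it are regulated. This holds for all large $k$. It holds for every $k>0$ if the $\phi_j$ are continuous and vanish at the origin.*

*Proof.* Let $\nu<1$ be the largest of the exponents in Lemma 4.1 for the $m$ chains.

(i) Put $d=\max\{R,\max_{|x|\le R}\Phi\}$, and take $k$ large enough that $\theta k>d$ and Lemma 4.1(b) applies. Let $T$ be the supremum of the times $t$ such that the solution exists and satisfies $\Phi(x)\le\theta k$ on $[0,t]$. By continuity, $T>t_c$. By (5), Lemma 4.1(b) and (H3), on $[0,T)$ we have

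$$|y|\le Cd,\qquad|\xi|\le Cd^{1-\nu}k^\nu,\qquad|z|\le\kappa(R+Cd). \tag{18}$$

Therefore

$$\Phi(x)\le L\big(Cd+\kappa(R+Cd)\big)\big(1+Cd^{1-\nu}k^\nu\big).$$

Since $\nu<1$, the right side is at most $\theta k/2$ for $k\ge k_0$. If $T$ were finite, Lemma 2.1 would continue the solution past $T$, and $\Phi(x)\le\theta k$ would persist for a while. So $T=\infty$. Lemma 4.1 gives the reaching times and $\xi\to0$, and (H3) gives $z\to0$.

(ii) The $w_j$ are bounded. By (16) and (H3) the solution is bounded on bounded intervals, so it is global. Lemma 4.1(a) and (H3) complete the argument.

(iii) Take any small closed ball about the origin, on a neighborhood of which $|\phi_j|\le\theta k$. Let $|x(0)|\le d$, with $d>0$ small. While the solution stays in the ball, (18) holds with $R=d$. These bounds tend to zero with $d$. Hence, for small $d$, the solution never reaches the boundary of the ball. This proves stability, and regulation follows as before. ∎

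**Remark 4.3.**

(a) By Example 2.2, part (i) brings the whole state of every system considered in [1] exactly to the equilibrium in finite time. The controller needs no model, only a sufficiently large gain.

(b) If a model $\hat\phi_j$ is available, as in active control, use $u_j=-\hat\phi_j(x)-k\operatorname{sgn}y_j$. The proof of (ii) then gives global regulation for every $k>0$. Only $m$ inputs are needed, and model errors $|\phi_j-\hat\phi_j|\le\theta k$ are tolerated. Bounded measurable disturbances can be included in $\phi_j$ in the same way.

(c) A bounded control cannot make (i) global. For $D_*^qx=x+u$ with $|u|\le k$, all solutions with $x(0)>k$ diverge.

(d) The order $k^{-1/\rho}$ of the reaching time is optimal. If $\phi=0$ and $\xi(0)=(y_0,0,\dots,0)$, then (16) shows that any control with $|u|\le k$ needs time at least $(\Gamma(1+\rho)|y_0|/k)^{1/\rho}$.

The next theorem shows that (H1) cannot be weakened. Its proof uses a self-similar switching pattern, of the kind familiar from Fuller's problem [15].

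**Theorem 4.4.** *Consider a single chain of arbitrary orders in $(0,1]$, with $\phi=0$, no variable $z$, $t_c=0$, and any $k>0$. The relay (4) makes the origin asymptotically stable if and only if $\rho<2$.*

*Proof.* Sufficiency is contained in Theorem 4.2. If $\rho=2$ and $\xi(0)=(y_0,0,\dots,0)$ with $y_0\ne0$, then $y''\in-k\operatorname{Sgn}y$ and $y'(0)=0$. The quantity $\frac12y'^2+k|y|$ is conserved, so $y$ is periodic and does not tend to zero.

Let $\rho>2$, and write $\rho=\beta+J$ with $\beta\in(0,1]$ and an integer $J\ge2$. We construct an unbounded solution which starts at the origin. For $\Lambda>1$ let $\sigma=(-1)^j$ on $(\Lambda^{j-1},\Lambda^j)$, $j\in\mathbb Z$, and put $S_i=I^{\beta+i}\sigma$ for $0\le i\le J$. Then

$$S_i(\Lambda t)=-\Lambda^{\beta+i}S_i(t). \tag{19}$$

*Zeros of $S_i$.* For $t\in(\Lambda^{-1},1)$,

$$\Gamma(\beta)S_0'(t)=(t-\Lambda^{-1})^{\beta-1}-(1-\beta)\int_0^{1/\Lambda}(t-s)^{\beta-2}\sigma(s)\,ds\ge t^{\beta-1}>0.$$

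By (19), $S_0(1)>0$, and the positive zeros of $S_0$ form a single geometric sequence of ratio $\Lambda$. Suppose that $S_i$ has this last property. Between two consecutive zeros of $S_i$, the function $S_{i+1}$ is strictly monotone, and by (19) its end values have opposite signs. So it has exactly one zero there, which is interior. By induction, the positive zeros of every $S_i$ form one geometric sequence of ratio $\Lambda$, and $S_i$ and $S_{i+1}$ have no positive zero in common.

*Choice of $\Lambda$.* The function $G(\Lambda)=\min_{0\le i\le J}S_i(1)$ is continuous. It is positive for large $\Lambda$, because $\sigma\to1$ on $(0,1)$ as $\Lambda\to\infty$. With $\omega=\pi/\ln\Lambda$, the Fourier series

$$\sigma(t)=-\frac4\pi\sum_{l\text{ odd}}\frac{\sin(l\omega\ln t)}l$$

converges boundedly. Put $\gamma=\beta+2\in(2,3]$. Termwise integration and Stirling's formula give, as $\Lambda\downarrow1$,

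$$\omega^\gamma S_2(1)=-\frac4\pi\sum_{l\text{ odd}}\frac{\omega^\gamma}l\operatorname{Im}\frac{\Gamma(1+\mathrm il\omega)}{\Gamma(1+\gamma+\mathrm il\omega)}\longrightarrow\frac4\pi\sin\frac{\pi\gamma}2\sum_{l\text{ odd}}l^{-1-\gamma}<0.$$

Hence $G(\Lambda)=0$ for some $\Lambda>1$, which we fix.

Then $S_i(1)=0$ for some $i\ge1$, and $S_i'(1)=S_{i-1}(1)>0$. Thus $S_i<0$ on $(\Lambda^{-1},1)$. If $i<J$, then $S_{i+1}$ decreases on this interval, and (19) forces $S_{i+1}(1)<0$. This contradicts $G=0$, so $i=J$.

It follows that $y=-kS_J=I^\rho(-k\sigma)$ satisfies $\operatorname{sgn}y=\sigma$ a.e. Therefore $\xi_i=I^{\rho-\gamma_i}(-k\sigma)$ defines a solution with $\xi(0)=0$. It is unbounded by (19), so the origin is not stable. ∎

## 5. Applications

Consider the discontinuous Shimizu–Morioka system of [1], with an input in the second equation only:

$$
\begin{aligned}
D_*^{q_1}x_1&=x_2,\\
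D_*^{q_2}x_2&=(1-x_3)\operatorname{sgn}x_1-ax_2+u,\\
D_*^{q_3}x_3&=x_1^2-bx_3,
\end{aligned}\tag{20}
$$

where $a,b>0$. The equilibria are $X^*_{1,2}=(\pm\sqrt b,0,1)$ and $X_3^*=(0,0,0)$. The last one lies on the discontinuity plane.

**Corollary 5.1.** *Let $q\in(0,1]^3$ with $q_1+q_2<2$, and let $X^*=(x_1^*,0,x_3^*)$ be any of the three equilibria.*

*(i) For all $R>0$ and $t_c\ge0$ there are $k_0$ and $C$ with the following property. Under the control*

$$u=-k\operatorname{sgn}(x_1-x_1^*),\qquad k\ge k_0, \tag{21}$$

*every solution with $|x|\le R$ on $[0,t_c]$ is global and satisfies*

$$x_1(t)=x_1^*\quad\text{for }t\ge t_c+Ck^{-1/(q_1+q_2)},$$

$$x_2(t)=O(t^{-q_1}),\qquad x_3(t)-x_3^*=O(t^{-q_3}).$$

*(ii) For $t_c=0$, the relay (21) makes $X^*_{1,2}$ locally asymptotically stable for every $k>0$, and $X_3^*$ for all large $k$.*

*(iii) For every $k>0$, the control $u=(x_3-1)\operatorname{sgn}x_1+ax_2-k\operatorname{sgn}(x_1-x_1^*)$ gives convergence to $X^*$ from all initial states, with $x_1=x_1^*$ after a finite time.*

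*Proof.* Put $\xi=(x_1-x_1^*,x_2)$, $y=\xi_1$ and $z=x_3-x_3^*$. Then (20) has the form (3), with one chain of order $q_1+q_2$. Since $|\phi|\le1+|x_3|+a|x_2|$, assumption (H2) holds.

Moreover $D_*^{q_3}z=-bz+y(y+2x_1^*)$. In terms of Mittag-Leffler functions,

$$z(t)=E_{q_3}(-bt^{q_3})z(0)+\big(h*[y(y+2x_1^*)]\big)(t),\qquad h(t)=t^{q_3-1}E_{q_3,q_3}(-bt^{q_3}).$$

It is known [16] that $0<E_{q_3}(-bt^{q_3})\le1$, $h\ge0$ and $\int_0^\infty h=1/b$. At infinity, $E_{q_3}(-bt^{q_3})=O(t^{-q_3})$ and $h(t)=O(t^{-1-q_3})$. Hence (H3) holds with $\kappa(r)=r+r(r+2|x_1^*|)/b$, and $z=O(t^{-q_3})$ whenever $y$ has bounded support.

The function $\phi$ is continuous and vanishes at $X^*_{1,2}$. All assertions now follow from Theorem 4.2, Lemma 4.1(a) and Remark 4.3(b). ∎

*Commensurate case $q=(0.95,0.95,0.95)$.* Here $\rho=1.9$. The controller of [1] acts on all three equations and uses all three variables. The controller (21) acts on one equation, needs only the sign of $x_1-x_1^*$, and brings $x_1$ exactly to its target. The algebraic tail of $x_2$ cannot be avoided. If $x_1(0)\ne x_1^*$, formula (17) gives

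$$x_2(t)\sim\frac{x_1^*-x_1(0)}{\Gamma(1-q_1)}\,t^{-q_1}$$

under every control in (20) which brings $x_1$ to rest at $x_1^*$ in finite time.

*Incommensurate case $q=(1,0.9,0.9)$.* Again $\rho=1.9$. Now $x_2=x_1'$, so both $x_1$ and $x_2$ take their target values after a finite time.

## 6. Conclusion

Memoryless relays stabilize minimum-phase PWC systems in chain form, and bring their outputs to the target in finite time, whenever the relative orders are smaller than two. The result holds for all Filippov solutions of the discontinuous system, for arbitrary real orders, and with the memory retained when the control is switched on. At total order two or more, the relay fails even for a chain of pure integrators.

The disturbance margin $\theta(\rho)$ and the gain $k_0$ can be computed from the proofs, but they have not been optimized and may be very conservative. The largest admissible margin for $1<\rho<2$, and the effect of sampling on the ideal relay, remain to be determined.
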